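\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}{Claim}[prop]
\renewcommand{\theclaim}{\arabic{claim}}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{constr}[prop]{Construction}

\numberwithin{equation}{section}

\DeclareMathOperator{\Subgr}{Subgr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Edg}{Edg}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
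\newcommand{\Gbar}{\bar{G}}

\title[Profinite trees and JSJ decompositions]{Relative projectivity, profinite trees and JSJ decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

By Bass--Serre theory, an abstract group acting on a tree is the fundamental
group of a graph of its stabilizers. This describes the subgroups of
amalgamated products and HNN-extensions. For profinite groups the structure
theorem fails. A group acting freely on a profinite tree is only projective,
and a virtually free pro-$p$ group need not be the fundamental group of a
profinite graph of finite groups (\cite{HeZ1}).

For trivial edge stabilizers there is a substitute, namely Haran's relative
projectivity \cite{H}. Haran and Zalesskii \cite[Theorems 1.1 and 1.4]{HZ}
proved that for pro-$p$ groups this lifting property characterizes three
things at once: actions on pro-$p$ trees with trivial edge stabilizers,
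subgroups of free pro-$p$ products, and inverse limits of such products.
Homological criteria for relative projectivity were found by Wilkes \cite{W2}
for pro-$p$ groups and by Zalesskii \cite{Z2} for prosolvable groups.
Trees with finite edge stabilizers have been constructed for virtually free
pro-$p$ groups (\cite{HeZ2}, \cite{Z1}) and for finitely generated virtually
free pro-$p$ products (\cite{WZ}).

Here we allow arbitrary edge stabilizers and arbitrary profinite groups.
We determine which families of subgroups come from actions on profinite trees,
and we use the answer to prove that JSJ decompositions exist without any
assumption of finite generation or accessibility.

Let $\C$ be a nontrivial class of finite groups closed under subgroups,
quotients and extensions, and let $\pi$ be the set of primes $p$ with
$\Z/p\in\C$. Throughout, $G$ is a pro-$\pi$ group, and a \textbf{tree} is a
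$\C$-simply connected profinite graph. If $\C$ consists of solvable groups,
these are the usual, homologically defined, $\pi$-trees; they are called
profinite trees if $\pi$ is the set of all primes, and pro-$p$ trees if
$\pi=\{p\}$.

A \textbf{family} is a nonempty closed subset of the profinite space
$\Subgr(G)$ of subgroups of $G$ that is closed under conjugation and under
taking subgroups. If $G$ acts on a nonempty profinite space or graph $T$,
then the \textbf{elliptic} subgroups, those that fix a point of $T$, form a
family $\Ell(T)$. We call this family \textbf{arboreal} if the equivariant
cocycles on $T\times T$ can be lifted along epimorphisms of finite
coefficients (Definition~\ref{arboreal}). This property takes the place of
relative projectivity.

\begin{thm}\label{main}
Let $G$ be a pro-$\C$ group and let $\V$ be a family of subgroups of $G$.
The following conditions are equivalent:
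\begin{enumerate}
\item[(i)] $\V$ is arboreal;
\item[(ii)] $G$ acts on a tree $\Gamma$ with $\Ell(\Gamma)=\V$;
\item[(iii)] there are pro-$\C$ groups $C\le L$ and an embedding $\zeta$ of
$G$ into the pro-$\C$ HNN-extension
$\Gbar=\langle L,z\mid [C,z]=1\rangle$ such that $H\in\V$ if and only if
$\zeta(H)$ is conjugate into $L$;
\item[(iv)] $G=\varprojlim_i\Pi_i$, where each $\Pi_i$ is the fundamental
pro-$\C$ group of a finite graph of finite groups, and $H\in\V$ if and only
if $H$ has finite image in every $\Pi_i$.
\end{enumerate}
Conditions {\rm(i)} and {\rm(ii)} are equivalent for every pro-$\pi$ group.
\end{thm}

The maps of the inverse system in (iv) are arbitrary homomorphisms: they need
not be surjective, nor come from maps of graphs of groups.
The edge stabilizers in (ii) and (iii) can be controlled as follows.

\begin{thm}\label{realization}
Let $G$ act on a nonempty profinite space $T$ such that $\Ell(T)$ is arboreal.
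Let $\E$ be a family that contains $G_s\cap G_t$ for all distinct $s,t\in T$.
Then $T$ embeds equivariantly in the vertex set of a $G$-tree $\Gamma$ with
closed edge set, such that $\Ell(\Gamma)=\Ell(T)$ and all edge stabilizers
lie in $\E$. If $G$ is pro-$\C$, then $\Gamma$ can be taken to be the
standard tree of an HNN-extension as in Theorem~\ref{main}{\rm(iii)}.
\end{thm}

For $\pi$-trees the lifting property is cohomological. With Bredon cohomology
defined as in Section~\ref{cohomology}, we obtain a Stallings--Swan theorem
for every family of subgroups of every profinite group.

\begin{thm}\label{SS}
A pro-$\pi$ group $G$ acts on a $\pi$-tree $\Gamma$ with $\Ell(\Gamma)$ equal
to a given family $\V$ if and only if $H^2_{\V}(G,M)=0$ for all $p\in\pi$ and
all Bredon modules $M$ over $\F_p$.
\end{thm}

For trivial edge stabilizers ordinary modules suffice, just as in the theorem
of Dicks and Dunwoody on abstract groups (\cite[Chapter IV]{DD}).

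\begin{cor}\label{relative SS}
Let a profinite group $G$ act on a nonempty profinite space $T$. The kernel
of the augmentation $\Zhat[[T]]\to\Zhat$ is a projective $\Zhat[[G]]$-module
if and only if $T$ embeds equivariantly in the vertex set of a profinite
$G$-tree $\Gamma$ such that $G$ acts freely on $\Gamma\smallsetminus T$.
\end{cor}

We turn to the applications. Let $\Edg(\Gamma)$ be the set consisting of the
trivial subgroup and the subgroups that fix an edge of the $G$-tree $\Gamma$.

\begin{thm}\label{refinement}
Let $\{\Gamma_i\}_{i\in I}$ be a nonempty set of $G$-trees such that
$\Edg(\Gamma_i)\subseteq\Ell(\Gamma_j)$ for all $i,j$. Then there is a
$G$-tree $\Gamma$ with
\[
\Ell(\Gamma)=\bigcap_{i\in I}\Ell(\Gamma_i),\qquad
\Edg(\Gamma)\subseteq\overline{\bigcup_{i\in I}\Edg(\Gamma_i)}.
\]
If $G$ is second countable, the closure can be omitted.
\end{thm}

Let $\A$ be a nonempty set of subgroups of $G$, closed under conjugation and
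under taking subgroups. We use the definitions of Guirardel and Levitt
\cite{GL}. An \textbf{$\A$-tree} is a $G$-tree with edge stabilizers in $\A$.
It is \textbf{universally elliptic} if its edge stabilizers are elliptic in
every $\A$-tree. A \textbf{JSJ tree} over $\A$ is a universally elliptic
$\A$-tree whose vertex stabilizers are elliptic in every universally elliptic
$\A$-tree. All JSJ trees over $\A$ have the same elliptic subgroups.

\begin{thm}\label{JSJ}
If $G$ is second countable, or if $\A$ is closed in $\Subgr(G)$, then $G$ has
a JSJ tree over $\A$.
\end{thm}

So every profinite group has JSJ trees over the trivial group, over procyclic
groups and over abelian groups. Every second countable profinite group has a
finest action on a tree with finite edge stabilizers. This last statement is
false for finitely generated abstract groups (\cite{D}), and it holds even
for the inaccessible pro-$p$ groups of Wilkes \cite{W1}. For abstract groups
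the general existence theorem assumes finite presentation (\cite{GL}). For
Poincar\'e duality pro-$p$ groups an acylindrical JSJ decomposition was
obtained by Castellano and Zalesskii \cite{CaZ}. We prove existence only, and
do not describe the flexible vertex groups.

Finally, an action of a pro-$p$ group can be passed to a finite extension as
soon as the obvious necessary condition holds.

\begin{thm}\label{extension}
Let $U$ be an open normal subgroup of a pro-$p$ group $G$. Let $U$ act on a
pro-$p$ tree $\Gamma$ such that $\Ell(\Gamma)$ is invariant under conjugation
by $G$. Then $G$ acts on a pro-$p$ tree $\Gamma'$ with
\[
\Ell(\Gamma')=\{H\le G\mid H\cap U\in\Ell(\Gamma)\}.
\]
If $\E$ is a $G$-invariant family of subgroups of $U$ containing
$\Edg(\Gamma)$, then one can also require that $G_e\cap U\in\E$ for every edge
$e$ of $\Gamma'$.
\end{thm}

For a free action of $U$ this is Zalesskii's theorem that a virtually free
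pro-$p$ group acts on a pro-$p$ tree with finite stabilizers (\cite{Z1}).
Our proof uses neither that theorem nor integral representation theory.
Theorems~\ref{JSJ} and~\ref{extension} combine as follows.

\begin{example}
Let $U$ be an open normal subgroup of a pro-$p$ group $G$ and let $\A$ be the
family of procyclic subgroups of $U$. Let $\Gamma$ be a JSJ tree of $U$ over
$\A$, and let $\E$ consist of the members of $\A$ that are elliptic in every
$\A$-tree. The families $\Ell(\Gamma)$ and $\E$ are invariant under all
automorphisms of $U$. Hence $G$ acts on a pro-$p$ tree that is a JSJ tree for
$U$. In particular, if $U$ has a universally elliptic $\A$-tree without a
global fixed vertex, then $G$ acts on a pro-$p$ tree without a global fixed
vertex and with virtually procyclic edge stabilizers. If $G$ is finitely
generated, it then splits as an amalgamated product or an HNN-extension over a
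virtually procyclic subgroup, by \cite{ChZ}.
\end{example}

\medskip

Subgroups are closed, maps are continuous, and groups act from the right.
A \textbf{$G$-space} is a profinite space $T$ with an action of $G$; the pair
$(G,T)$ is a \textbf{pile} in the terminology of \cite{HZ}. We write $G_t$
for the stabilizer of $t$, and $T^H$ for the set of points fixed by $H$.

\section{Profinite spaces and families}

Recall that $\Subgr(G)=\varprojlim_N\Subgr(G/N)$, where $N$ runs through the
open normal subgroups of $G$. A $G$-space $T$ is the inverse limit of its
finite quotient $G$-sets $X$, and $T^H=\varprojlim X^H$. Each $\Ell(X)$ is
clopen in $\Subgr(G)$, and $\Ell(T)=\bigcap_X\Ell(X)$.

\begin{constr}\label{universal space}
Let $\E$ be a nonempty set of subgroups of $G$, closed under conjugation and
under taking subgroups. For an open normal subgroup $N$ put
\[
\E_N=\{H\le G\mid HN=H'N\text{ for some }H'\in\E\}.
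\]
Let $Y_N$ be the disjoint union of the coset spaces $K\backslash G$, where
$K$ runs through the finitely many subgroups $H'N$ with $H'\in\E$.
If $H\le H'N$, then $HN=(H'\cap HN)N$. Therefore $\Ell(Y_N)=\E_N$, and
\[
\overline{\E}=\bigcap_N\E_N=\Ell\Big(\prod_NY_N\Big).
\]
Thus $\overline\E$ is a family, and every family has the form $\Ell(T)$.
\end{constr}

The following is a variant of \cite[Lemma 5.5]{HZ}.

\begin{lem}\label{selection}
Let $T$ be a $G$-space and $Y$ a finite $G$-set. Let subsets $Y_t\subseteq Y$,
$t\in T$, satisfy $Y_{t^g}=(Y_t)^g$. Assume that for every $t\in T$ there is a
point $y\in Y$, fixed by $G_t$, that lies in $Y_{t'}$ for all $t'$ in a
neighborhood of $t$. Then there is a $G$-map $\sigma\colon T\to Y$ with
$\sigma(t)\in Y_t$ for all $t$.
\end{lem}

\begin{proof}
Given $t$, choose such a $y$. Let $W$ be the fiber containing $t$ of a
sufficiently fine finite quotient of $T$. Then $y\in Y_w$ for all $w\in W$,
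and the stabilizer of $W$ lies in the open subgroup $G_y$. Hence
$w^g\mapsto y^g$ is a map of the required kind on the clopen invariant set
$\bigcup_gW^g$. Finitely many of these sets cover $T$. Order them, and at each
point use the first map that is defined there.
\end{proof}

\begin{cor}\label{extension of maps}
Let $Y$ be a finite $G$-set and let $T$ be a $G$-space with
$\Ell(T)\subseteq\Ell(Y)$. Then every $G$-map $\varphi\colon S\to Y$ on a
closed invariant subset $S$ of $T$ extends to $T$. In particular, there is a
$G$-map $T\to Y$.
\end{cor}

\begin{proof}
Take $Y_t=\{\varphi(t)\}$ for $t\in S$, and $Y_t=Y$ otherwise.
\end{proof}

\section{Trees}

A \textbf{profinite graph} is a profinite space $\Gamma$ with a nonempty closed
subset $V(\Gamma)$ and two retractions $d_0,d_1\colon\Gamma\to V(\Gamma)$.
The edge set $E(\Gamma)=\Gamma\smallsetminus V(\Gamma)$ need not be closed, and
a morphism may map an edge to a vertex. The graph is connected if every map
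$f$ from $V(\Gamma)$ to a finite set with $fd_0=fd_1$ is constant.

\begin{rem}\label{integration}
A \textbf{labeling} of $\Gamma$ in a group $K\in\C$ is a map
$\ell\colon\Gamma\to K$ with $\ell(V(\Gamma))=1$. Every graph with a free
action of $K$ and quotient $\Gamma$ has the form $K\times\Gamma$, with
\[
d_0(k,m)=(k,d_0m),\qquad d_1(k,m)=(k\ell(m),d_1m),
\]
for some labeling $\ell$. Hence a connected graph $\Gamma$ is a tree, that is,
has no nontrivial connected Galois $\C$-covering, if and only if every labeling
$\ell$ has a \textbf{primitive}: a map $f\colon V(\Gamma)\to K$ with
$f(d_1m)=f(d_0m)\ell(m)$ for all $m\in\Gamma$.

By connectedness, $c(v,w)=f(v)^{-1}f(w)$ is then the unique map
$V(\Gamma)^2\to K$ that satisfies
\begin{equation}\label{integral}
c(u,v)c(v,w)=c(u,w),\qquad c(d_0m,d_1m)=\ell(m).
\end{equation}
\end{rem}

Let $F(X)$ denote the free pro-$\C$ group on a profinite space $X$. Its Cayley
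graph $\Gamma(X)$ has vertex set $F(X)$ and edge set $F(X)\times X$, with
$d_0(u,x)=u$ and $d_1(u,x)=ux$. We need the following standard facts.

\begin{prop}\label{facts}\hfill
\begin{itemize}
\item[(a)] An inverse limit of trees is a tree. A tree is a $\pi$-tree, and
the converse holds if $\C$ consists of solvable groups
{\rm(\cite[Chapter 3]{R})}.
\item[(b)] The Cayley graph $\Gamma(X)$ is a tree, and so is the standard graph
of a graph of pro-$\C$ groups {\rm(\cite[Section 6.3]{R})}.
\item[(c)] If a pro-$\pi$ group $H$ acts on a $\pi$-tree $\Gamma$, then
$\Gamma^H$ is empty or a $\pi$-tree. In particular, if $H$ fixes two distinct
vertices, it fixes an edge. If $H$ is finite, then $\Gamma^H\ne\emptyset$
{\rm(\cite[Theorems 4.1.5 and 4.1.8]{R})}.
\item[(d)] A pro-$\C$ group acting on a tree with finite quotient is the
fundamental pro-$\C$ group of a finite graph of its stabilizers
{\rm(\cite[Theorem 6.6.1]{R})}.
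\end{itemize}
\end{prop}

For a $G$-space $X$ let $F_0(X)$ be the subgroup of $F(X)$ generated by the
elements $x^{-1}y$, where $x,y\in X$. If $X\ne\emptyset$, then the coset
\[
\widehat X=xF_0(X)\subseteq F(X)
\]
does not depend on $x\in X$. It is a $G$-space containing $X$.

\begin{lem}\label{hat}
Let $X$ be a nonempty $G$-space.
\begin{itemize}
\item[(a)] $\Ell(\widehat X)=\Ell(X)$.
\item[(b)] The action of $G$ on $\widehat X$ extends to a transitive action of
$G\ltimes F_0(X)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $H$ fix $u\in\widehat X$. For $p\in\pi$, the homomorphism
$F(X)\to\Z/p$ that maps all of $X$ to one generator shows that $u\ne1$. So $H$
fixes two distinct vertices $1,u$ of $\Gamma(X)$. By
Proposition~\ref{facts}(c) it fixes an edge, and hence a point of $X$. The other
inclusion is clear.

(b) Let $F_0(X)$ act by right multiplication.
\end{proof}

\begin{lem}\label{collapse}
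For every $G$-tree $\Gamma$ there are $G$-trees $\Gamma_D$ with closed edge
sets such that $\Edg(\Gamma_D)\subseteq\Edg(\Gamma)$ and
$\bigcap_D\Ell(\Gamma_D)=\Ell(\Gamma)$.
\end{lem}

\begin{proof}
Let $D$ run through the clopen invariant subsets of $\Gamma$ contained in
$E(\Gamma)$. They form a directed set with union $E(\Gamma)$. Let $\Gamma_D$
be the quotient of $\Gamma$ whose edge set is $D$ and whose vertex set is the
profinite space of connected components of the subgraph
$\Gamma\smallsetminus D$. A labeling of $\Gamma_D$ pulls back to $\Gamma$,
and a primitive of the pullback is constant on these components. So $\Gamma_D$
is a tree, and clearly $\Ell(\Gamma)\subseteq\Ell(\Gamma_D)$.

Let $H$ be elliptic in every $\Gamma_D$. By compactness there is a decreasing
system of $H$-invariant components of the graphs $\Gamma\smallsetminus D$.
Their intersection is a connected graph without edges, that is, a vertex fixed
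by $H$.
\end{proof}

The next lemma is the usual blow-up of vertices (cf.\ \cite{GL}). In the
profinite case a continuous attaching map $\sigma$ need not exist, even if all
edge stabilizers of $\Gamma$ are elliptic in $\Gamma'$. We shall get around
this by changing $\Gamma'$.

\begin{lem}\label{blow up}
Let $\Gamma,\Gamma'$ be $G$-trees with closed edge sets and let
$\sigma\colon E(\Gamma)\to V(\Gamma')$ be a $G$-map. Then there are a $G$-tree
$\Lambda$ with closed edge set and a $G$-morphism $\Lambda\to\Gamma$ such that
\begin{equation}\label{blow up properties}
\Ell(\Lambda)=\Ell(\Gamma)\cap\Ell(\Gamma'),\qquad
\Edg(\Lambda)\subseteq\Edg(\Gamma)\cup\Edg(\Gamma').
\end{equation}
\end{lem}

\begin{proof}
Put $\Lambda=(V(\Gamma)\times\Gamma')\sqcup E(\Gamma)$, with vertex set
$V(\Gamma)\times V(\Gamma')$ and
\[
d_i(v,m)=(v,d_im),\qquad d_i(e)=(d_ie,\sigma(e)).
\]
This is a connected $G$-graph that projects to $\Gamma$ and satisfies
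\eqref{blow up properties}.

Let $\ell$ be a labeling of $\Lambda$. For $v\in V(\Gamma)$ let $c_v$ be the map
\eqref{integral} given by the labeling $\ell(v,\cdot)$ of $\Gamma'$. As this
labeling is a locally constant function of $v$, so is $c_v$. Fix
$w_0\in V(\Gamma')$ and let $f$ be a primitive of the labeling
\[
e\longmapsto c_{d_0e}(w_0,\sigma(e))\,\ell(e)\,c_{d_1e}(\sigma(e),w_0)
\]
of $\Gamma$. Then $(v,w)\mapsto f(v)c_v(w_0,w)$ is a primitive of $\ell$.
\end{proof}

\section{Arboreal piles}

\begin{defi}\label{system}
A \textbf{$G$-system} is a pro-$\C$ group $K$ on which $G$ acts by
automorphisms, together with a subgroup $K_H\le K^H$ for every subgroup $H$ of
$G$, such that
\begin{itemize}
\item[(a)] $K_1=K$, and $K_{H'}\le K_H$ whenever $H\le H'$;
\item[(b)] $K_{H^g}=(K_H)^g$ for all $g\in G$;
\item[(c)] for some open normal subgroup $N$ of $G$ we have $K_{HN}=K_H$ for
all $H$.
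\end{itemize}
It is \textbf{finite} if $K$ is finite. A \textbf{morphism}
$\alpha\colon B\to A$ of systems is an equivariant homomorphism with
$\alpha(B_H)\le A_H$ for all $H$. It is an \textbf{epimorphism over} a family
$\E$ if $\alpha(B_H)=A_H$ for all $H\in\E$, and an \textbf{epimorphism} if this
holds for all $H$.

For a $G$-space $T$ let $K(T)$ be the group of $G$-maps $a\colon T\to K$ with
$a(t)\in K_{G_t}$ for all $t$. This is a contravariant functor of $T$.
A \textbf{cocycle} is an element $c\in K(T\times T)$ such that
\[
c(s,t)c(t,u)=c(s,u)\qquad\text{for all }s,t,u\in T.
\]
We denote the set of cocycles by $Z(T,K)$. Note that $c(t,t)=1$.
\end{defi}

By (c), there are only finitely many distinct subgroups $K_H$. If $D$ is an
invariant normal subgroup of $K$, then $K/D$ is a system with the subgroups
$K_HD/D$.

\begin{defi}\label{arboreal}
A pile $(G,T)$ with $T\ne\emptyset$ is \textbf{arboreal} if
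$Z(T,B)\to Z(T,A)$ is surjective for every epimorphism $B\to A$ of finite
$G$-systems. A family is \textbf{arboreal} if it is $\Ell(T)$ for an arboreal
pile $(G,T)$.
\end{defi}

\begin{rem}
For $T=G$ the definition asks that nonabelian $1$-cocycles of $G$ lift along
epimorphisms of finite $G$-groups, as they do for projective groups
(cf.\ \cite[I.5]{S1}).

More generally, a projective pile in the sense of \cite{HZ} is arboreal. Fix
$t_0\in T$, and let $N$ be an open normal subgroup acting trivially on $B$. A
cocycle $c\in Z(T,A)$ gives a morphism of piles
$(G,T)\to(G/N\ltimes A,\,A)$ by $g\mapsto gN\cdot c(t_0^g,t_0)$ and
$t\mapsto c(t_0,t)$; here $a\in A$ acts on $A$ by $x\mapsto a^{-1}x$.
The epimorphism $(G/N\ltimes B,\,B)\to(G/N\ltimes A,\,A)$ is rigid. If $\gamma$
solves this embedding problem, then $\gamma(s)^{-1}\gamma(t)$ is a cocycle that
lifts $c$, because distinct points of a projective pile have trivially
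intersecting stabilizers.
\end{rem}

\begin{lem}\label{finite character}
Let $T$ be a $G$-space.
\begin{itemize}
\item[(a)] If $K$ is a finite system, then every element of $K(T^n)$ comes from
$K(X^n)$ for some finite quotient $X$ of $T$. In particular, every cocycle
comes from some $Z(X,K)$.
\item[(b)] If $\alpha\colon B\to A$ is an epimorphism of finite systems, then
$B(T)\to A(T)$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
(a) An element $a\in K(T^n)$ factors through $X^n$ for all sufficiently fine
$X$. The sets
\[
\{(x,H)\in X^n\times\Subgr(G)\mid H\le G_x,\ a(x)\notin K_H\}
\]
are compact and form an inverse system with empty limit. So one of them is
empty.

(b) Given $a\in A(T)$, put $Y_t=\{b\in B_{G_t}\mid\alpha(b)=a(t)\}$. This set
is nonempty and is fixed pointwise by $G_t$. Choose $N$ for $B$ as in
Definition~\ref{system}(c). For $t'$ near $t$ we have $a(t')=a(t)$ and
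$G_{t'}\le G_tN$, whence $Y_t\subseteq Y_{t'}$. Apply Lemma~\ref{selection}.
\end{proof}

\begin{lem}\label{local criterion}
Let $T$ be a nonempty $G$-space. Assume that for every finite quotient $X$ of
$T$ there is an arboreal pile $(G,S)$ with
$\Ell(T)\subseteq\Ell(S)\subseteq\Ell(X)$. Then $(G,T)$ is arboreal.
\end{lem}

\begin{proof}
Let $\alpha\colon B\to A$ be an epimorphism of finite systems and let
$c\in Z(T,A)$. By Lemma~\ref{finite character}(a), $c$ comes from a cocycle
$c_0\in Z(X,A)$ via a finite quotient $\varphi\colon T\to X$. Choose $S$ as in
the assumption. Corollary~\ref{extension of maps} gives a $G$-map $S\to X$, and
the pullback of $c_0$ to $S$ lifts to $B$. Hence there are a finite quotient $Y$
of $S$, a $G$-map $\psi\colon Y\to X$ and $b_0\in Z(Y,B)$ such that
$\alpha b_0(y,y')=c_0(\psi y,\psi y')$.

Since $\Ell(T)\subseteq\Ell(Y)$, there is a $G$-map $\chi\colon T\to Y$. By
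Lemma~\ref{finite character}(b), the element
$t\mapsto c_0(\varphi t,\psi\chi t)$ of $A(T)$ lifts to some $h\in B(T)$. Then
\[
b(s,t)=h(s)\,b_0(\chi s,\chi t)\,h(t)^{-1}
\]
is a cocycle, and $\alpha b=c$.
\end{proof}

\begin{cor}\label{directed}\hfill
\begin{itemize}
\item[(a)] If the family $\Ell(T)$ is arboreal, then so is the pile $(G,T)$.
\item[(b)] The intersection of a downward directed set of arboreal families
$\V_i$ is arboreal.
\end{itemize}
\end{cor}

\begin{proof}
(a) This is immediate from Lemma~\ref{local criterion}.

(b) Write $\bigcap_i\V_i=\Ell(T)$ by Construction~\ref{universal space}. For a
finite quotient $X$ of $T$ the set $\Ell(X)$ is open, so by compactness it
contains some $\V_i$. Apply Lemma~\ref{local criterion}.
\end{proof}

\begin{prop}\label{trees are arboreal}
If $\Gamma$ is a $G$-tree, then $\Ell(\Gamma)$ is arboreal.
\end{prop}

\begin{proof}
Put $V=V(\Gamma)$, so that $\Ell(\Gamma)=\Ell(V)$. Let $\alpha\colon B\to A$ be
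an epimorphism of finite systems and let $c\in Z(V,A)$. The labeling
$\ell(m)=c(d_0m,d_1m)$ belongs to $A(\Gamma)$. Lift it to
$\tilde\ell\in B(\Gamma)$, and redefine $\tilde\ell$ to be $1$ on the clopen
invariant set $\ell^{-1}(1)$, which contains $V$. Now $\tilde\ell$ is a
labeling. Let $b\colon V^2\to B$ be the corresponding map \eqref{integral}. By
its uniqueness, $b$ is equivariant and $\alpha b=c$.

Let $s,t\in V$ and $H=G_s\cap G_t$. For $m\in\Gamma^H$ we have
$\tilde\ell(m)\in B_H$, so the map $v\mapsto b(s,v)B_H$ takes the same value at
$d_0m$ and $d_1m$. As $\Gamma^H$ is connected, this map is constant on $V^H$.
Thus $b(s,t)\in B_H$, and $b\in Z(V,B)$.
\end{proof}

As with embedding problems (cf.\ \cite[Proposition 5.4]{HZ}), finiteness can
be dropped.

\begin{prop}\label{general lifting}
Let $(G,T)$ be an arboreal pile and let $\E$ be a family containing
$G_s\cap G_t$ for all distinct $s,t\in T$. Let $\alpha\colon B\to A$ be an
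epimorphism over $\E$ of $G$-systems, not necessarily finite. Then
$Z(T,B)\to Z(T,A)$ is surjective.
\end{prop}

\begin{proof}
Choose $N$ that satisfies Definition~\ref{system}(c) for both systems. Replace
$A_H$ and $B_H$ by $1$ for all $H\notin\E_N$. We obtain systems with the same
cocycles. So we may assume that $\alpha$ is an epimorphism, that is, $A=B/D$
with $D=\Ker\alpha$. Let $c\in Z(T,A)$.

Suppose first that $D$ is finite. Each of the finitely many groups $B_H$ is
open in $B_HD$. Hence $B$ has an open invariant normal subgroup $M$ such that
$M\cap D=1$ and $M\cap B_HD\le B_H$ for all $H$. Then
\[
B=B/M\times_{B/MD}B/D,\qquad B_HM\cap B_HD=B_H .
\]
The image of $c$ in $Z(T,B/MD)$ lifts to some $\bar b\in Z(T,B/M)$, and the
pair $(\bar b,c)$ is a cocycle with values in $B$ that lifts $c$.

In general, consider the pairs $(D',c')$, where $D'\le D$ is an invariant normal
subgroup of $B$ and $c'\in Z(T,B/D')$ lifts $c$. The inverse limit of a chain of
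such pairs is again such a pair, since
$\bigcap(B_HD')=B_H\bigcap D'$ by compactness. By Zorn's lemma there is a pair
that cannot be lifted further. If $D'\ne1$, choose an open invariant normal
subgroup $M$ not containing $D'$. By the finite case, $c'$ lifts to
$B/(D'\cap M)$, a contradiction.
\end{proof}

\section{HNN-extensions}

We prove Theorem~\ref{realization} by finding a cocycle with values in $F(E)$,
where $E$ is a $G$-space with stabilizers in $\E$. As in the Magnus embedding,
it embeds $G$ in a semidirect product, and this product acts on a Cayley graph.
Proposition~\ref{general lifting} does not apply to $F(E)$ directly, because
condition (c) of Definition~\ref{system} fails. We overcome this by taking for
$E$ a product of finite $G$-sets.

If $X$ is a finite $G$-set, then $F_0(X)$ is a $G$-system with the subgroups
\[
F_0(X)_H=\langle x^{-1}y\mid x,y\in X^H\rangle .
\]
Given finite $G$-sets $X_i$, $i\in I$, and a finite subset $S$ of $I$, put
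$X_S=\prod_{i\in S}X_i$; in particular, $F_0(X_\emptyset)=1$. For
$S\neq\emptyset$ let
\[
Q_S=\varprojlim_{S'\subsetneq S}F_0(X_{S'})
\]
be the group of tuples compatible with the projections. It is a $G$-system, in
which $(Q_S)_H$ consists of the tuples with components in the groups
$F_0(X_{S'})_H$. The next proof adapts Moore's argument that simplicial groups
are Kan complexes.

\begin{lem}\label{cube}
If $\E\subseteq\Ell(X_i)$ for all $i\in S$, then $F_0(X_S)\to Q_S$ is an
epimorphism over $\E$.
\end{lem}

\begin{proof}
Write $S=\{1,\dots,n\}$. Let $H\in\E$ and choose $x_i\in X_i^H$. Let $r_i$ be
the endomorphism of $F_0(X_S)$ induced by replacing the $i$-th coordinate by
$x_i$. The $r_i$ are commuting idempotents that preserve $F_0(X_S)_H$. We
identify the image of $r_i$ with $F_0(X_{S\smallsetminus\{i\}})$, and $r_i$
with the projection.

An element of $(Q_S)_H$ is determined by its components
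$u_1,\dots,u_n\in F_0(X_S)_H$, which satisfy $r_iu_i=u_i$ and $r_ju_i=r_iu_j$.
Put $w_0=1$ and
\[
w_i=w_{i-1}\,(r_iw_{i-1})^{-1}u_i\in F_0(X_S)_H .
\]
Then $r_iw_i=u_i$. By induction on $i$, for $j<i$ we have
$r_jw_i=u_j(r_iu_j)^{-1}r_ju_i=u_j$. So $w_n$ is the required preimage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
By Corollary~\ref{directed}(a), the pile $(G,T)$ is arboreal. Replacing $\E$
by $\E\cap\Ell(T)$, we may assume that $\E\subseteq\Ell(T)$.

Let $I$ be the set of pairs $i=(X,N)$, where $X$ is a finite quotient of $T$ and
$N$ is an open normal subgroup of $G$. Write $\bar t$ for the image of $t$ in
$X$. With $Y_N$ as in Construction~\ref{universal space}, put
\[
X_i=X\times X\times Y_N,\qquad E=\prod_{i\in I}X_i .
\]
Then $\E\subseteq\Ell(X_i)\subseteq\E_N$, so $\Ell(E)=\E$. Define an
equivariant homomorphism
\[
\lambda_i\colon F(X_i)\to F_0(X),\qquad (x,x',y)\mapsto x^{-1}x'.
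\]

\begin{claim}
There are cocycles $c_S\in Z(T,F_0(X_S))$, for the finite subsets $S$ of $I$,
which are compatible with the projections and satisfy
$\lambda_ic_{\{i\}}(s,t)=\bar s^{-1}\bar t$ for every $i$.
\end{claim}

We use induction on $|S|$, starting with $c_\emptyset=1$. Since
$x^{-1}x'=\lambda_i\big((x,x,y)^{-1}(x,x',y)\big)$, the restriction
$F_0(X_i)\to F_0(X)$ of $\lambda_i$ is an epimorphism over $\E$. By
Proposition~\ref{general lifting}, the cocycle $\bar s^{-1}\bar t$ lifts to a
cocycle $c_{\{i\}}$. If $|S|\ge2$, then the cocycles $c_{S'}$,
$S'\subsetneq S$, form an element of $Z(T,Q_S)$. It lifts to a cocycle $c_S$ by
Lemma~\ref{cube} and Proposition~\ref{general lifting}. This proves Claim~1.

\medskip

Let $W=\widehat E$, regarded only as a $G$-space containing $E$. By
Lemma~\ref{hat}(a), $\Ell(W)=\E$. Since $F(E)=\varprojlim_SF(X_S)$, the $c_S$
define a $G$-map
\[
c\colon T\times T\longrightarrow F(E)\longrightarrow F(W)
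\]
with $c(s,t)c(t,u)=c(s,u)$. Fix $t_0\in T$. Put $\Gamma=\Gamma(W)$ and
\begin{equation}\label{twisted action}
u*g=c(t_0,t_0^g)\,u^g,\qquad (u,w)*g=(u*g,\,w^g)
\end{equation}
for $u\in F(W)$, $w\in W$ and $g\in G$. We have
\[
(u*g)*h=c(t_0,t_0^h)\,c(t_0^h,t_0^{gh})\,u^{gh}=u*(gh)
\]
and $(uw)*g=(u*g)w^g$. So \eqref{twisted action} is an action of $G$ on the
tree $\Gamma$. The edge set is closed, and the edge stabilizers lie in
$\Ell(W)=\E$. The map $f\colon T\to V(\Gamma)$, $f(t)=c(t_0,t)$, satisfies
$f(t)*g=f(t^g)$.

\begin{claim}
$f$ is injective and $\Ell(\Gamma)=\Ell(T)$.
\end{claim}

Let $i=(X,N)$. By Corollary~\ref{extension of maps}, the projection $E\to X_i$
extends to a $G$-map $W\to X_i$. Together with $\lambda_i$ it induces an
equivariant homomorphism $\lambda\colon F(W)\to F_0(X)$ such that
$\lambda c(s,t)=\bar s^{-1}\bar t$. Define
\[
\mu\colon V(\Gamma)\to\widehat X,\qquad \mu(u)=\bar t_0\,\lambda(u).
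\]
Then $\mu(u*g)=\mu(u)^g$ and $\mu f(t)=\bar t$. As $X$ is an arbitrary finite
quotient of $T$, the second equality shows that $f$ is injective. The first
one and Lemma~\ref{hat}(a) give $\Ell(\Gamma)\subseteq\Ell(X)$ for all $X$, so
$\Ell(\Gamma)\subseteq\Ell(T)$. The opposite inclusion holds because $f$ is
equivariant. This proves Claim~2.

\medskip

Finally, assume that $G$ is pro-$\C$. By Lemma~\ref{hat}(b), $G$ lies in a
pro-$\C$ group $L$ that acts transitively on $W$. Choose $z\in W$, and put
$C=L_z$ and $\Gbar=L\ltimes F(W)$. A homomorphism from $\Gbar$ to a pro-$\C$
group is the same as a homomorphism from $L$ together with an element that
centralizes the image of $C$. So $\Gbar=\langle L,z\mid[C,z]=1\rangle$.

Let $L$ act on $\Gamma(W)$ through its action on $W$, and let $v\in F(W)$ act by
left multiplication by $v^{-1}$. This gives an action of $\Gbar$ that is
transitive on vertices and on edges. The stabilizers of the vertex $1$ and the
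edge $(1,z)$ are $L$ and $C$, and $\Gamma$ is the standard tree of $\Gbar$. The
map
\[
\zeta\colon G\to L\ltimes F(W),\qquad \zeta(g)=g\,c(t_0^g,t_0),
\]
is an injective homomorphism, and it induces the action
\eqref{twisted action}.
\end{proof}

\section{Cohomology}\label{cohomology}

We use the cohomology of Bredon \cite{B}; see \cite{Sy} for related coefficient
systems for profinite groups. Fix $p\in\pi$.

\begin{defi}
A \textbf{Bredon module} is a contravariant functor $M$ from finite $G$-sets to
$\F_p$-vector spaces that turns finite disjoint unions into direct sums. We
extend it to $G$-spaces by $M(T)=\varinjlim M(X)$, where $X$ runs through the
finite quotients of $T$.

A \textbf{$G$-complex} is an inverse limit $X=\varprojlim X_i$ of simplicial
objects in the category of finite $G$-sets. It gives a cochain complex
$M(X)=\varinjlim M(X_i)$. We put $H_n(X^H)=\varprojlim H_n(X_i^H,\F_p)$, and
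call $X$ a \textbf{model} for a family $\V$ if $X^H$ has the homology of a point
for $H\in\V$ and is empty for $H\notin\V$. Then we define
\[
H^n_\V(G,M)=H^n(M(X)).
\]
\end{defi}

If $\Ell(T)=\V$, then the complex $T^{\bullet+1}$, whose space of $n$-simplices
is $T^{n+1}$, is a model for $\V$. By Lemma~\ref{finite character}(a), a finite
abelian $G$-system $K$ of exponent $p$ defines a Bredon module whose value at
$T$ is $K(T)$.

Bredon modules form an abelian category with enough injectives. For a finite
$G$-set $X$, the module $P_X$ with $P_X(H\backslash G)=\F_p[X^H]$ satisfies
$\Hom(P_X,M)=M(X)$. So the $P_X$ are projective, and every module is a quotient
of a direct sum of them. The functor $M\mapsto M(T)$ is exact and commutes with
direct sums.

\begin{lem}\label{comparison}
$H^n_\V(G,M)$ does not depend on the model.
\end{lem}

\begin{proof}
By the K\"unneth formula, the product of two models $X,Y$ is a model. So it
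suffices to show that the projection $X\times Y\to X$ induces an isomorphism.
We may assume that $X$ and $Y$ are indexed by the same directed set. Let $R_i$
be the mapping cone of $P_{X_i\times Y_i}\to P_{X_i}$. It is a complex of
projective modules in nonnegative degrees, and we have to prove that
\[
h^n(M):=\varinjlim_iH^n(\Hom(R_i,M))=0 .
\]

For a subgroup $H$ let $R_i(H)$ be the cone of
$\F_p[X_i^H\times Y_i^H]\to\F_p[X_i^H]$. The groups $H_n(R_i(H))$ are finite,
and their inverse limit is $0$. So, given $n$, $i$ and $H$, there is $j\ge i$
such that $H_n(R_j(H))\to H_n(R_i(H))$ is zero. Only finitely many finite
$G$-sets are involved, so the same $j$ works in a neighborhood of $H$. As
$\Subgr(G)$ is compact, one $j$ works for all $H$. Thus the map of modules
$H_n(R_j)\to H_n(R_i)$ is zero.

If $M$ is injective, it follows that
$h^n(M)=\varinjlim\Hom(H_n(R_i),M)=0$. In general embed $M$ in an injective
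module $J$. Then $h^{n-1}(J/M)\to h^n(M)$ is surjective. Since $h^{-1}=0$, the
assertion follows by induction on $n$.
\end{proof}

\begin{cor}\label{vanishing}
Let $G$ act on a $\pi$-tree $\Gamma$ and put $\V=\Ell(\Gamma)$. Then
$H^n_\V(G,M)=0$ for all $n\ge2$ and all $M$.
\end{cor}

\begin{proof}
Write $\Gamma$ as an inverse limit of finite $G$-graphs, and regard these as
one-dimensional simplicial sets. By Proposition~\ref{facts}(c), this is a model
for $\V$.
\end{proof}

\begin{prop}\label{obstruction}
Assume that $\C$ consists of solvable groups. Let $\V$ be a family such that
$H^2_\V(G,K)=0$ for every finite abelian $G$-system $K$ of prime exponent. Then
$\V$ is arboreal.
\end{prop}

\begin{proof}
Write $\V=\Ell(T)$. Let $B\to A$ be an epimorphism of finite systems with kernel
$D$, and let $c\in Z(T,A)$. Using a characteristic series of $D$, we may assume
that $D$ is abelian of exponent $p$. Then $A$ acts on $D$ by conjugation,
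$y\mapsto{}^ay$.

Let $c$ come from $Z(X,A)$, where $X$ is a finite quotient of $T$. Fix
$t_0\in T$, with image $x_0\in X$. Let $K$ be the group $D$, written additively,
with the action and the subgroups
\[
y*g={}^{c(t_0,t_0^g)}(y^g),\qquad
K_H={}^{c(x_0,x)}(D\cap B_H)\quad\text{for }x\in X^H ,
\]
and with $K_H=0$ if $X^H=\emptyset$. The group $K_H$ does not depend on $x$,
since for $x,x'\in X^H$ the element $c(x,x')\in A_H$ lifts to $B_H$ and hence
normalizes $D\cap B_H$. The identity
\begin{equation}\label{transport}
\big({}^{c(x_0,x)}y\big)*g={}^{c(x_0,x^g)}(y^g)
\end{equation}
shows that $K$ is a $G$-system.

By Lemma~\ref{finite character}(b), $c$ lifts to an element $b\in B(T^2)$. Put
\[
z(s,t,u)={}^{c(t_0,s)}\big(b(s,t)\,b(t,u)\,b(s,u)^{-1}\big).
\]
By \eqref{transport}, $z\in K(T^3)$. Computing $b(s,t)b(t,u)b(u,w)$ in two ways
gives
\[
z(s,t,u)+z(s,u,w)=z(t,u,w)+z(s,t,w).
\]
So $z$ is a $2$-cocycle, and by assumption there is $h\in K(T^2)$ with
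$z(s,t,u)=h(t,u)-h(s,u)+h(s,t)$. Then
\[
b'(s,t)=\big({}^{c(s,t_0)}h(s,t)\big)^{-1}\,b(s,t)
\]
belongs to $B(T^2)$, lifts $c$, and satisfies $b'(s,t)b'(t,u)=b'(s,u)$.
\end{proof}

The next construction is that of Serre \cite{S2}. We shall combine it with the
transfer, as in Smith theory.

\begin{constr}\label{coinduction}
Let $U$ be an open subgroup of $G$ and $Z$ a $U$-space. Let $Z^\sharp$ be the
space of maps $\varphi\colon G\to Z$ with $\varphi(xu)=\varphi(x)^u$ for all
$u\in U$. Then $Z^\sharp\cong Z^{(G:U)}$, and $G$ acts on it by
$\varphi^g(x)=\varphi(gx)$. For every $H\le G$,
\begin{equation}\label{fixed coinduced}
(Z^\sharp)^H=\prod_{x\in H\backslash G/U}Z^{H^x\cap U}.
\end{equation}
\end{constr}

\begin{prop}\label{index p}
Let $G$ be a pro-$p$ group and $U$ a subgroup of index $p$. Let $\V$ be a family
of subgroups of $G$ such that $H\in\V$ whenever $H\cap U\in\V$. Assume that $U$
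acts on a pro-$p$ tree $\Gamma$ with $\Ell(\Gamma)=\V\cap\Subgr(U)$. Then
$H^n_\V(G,M)=0$ for all $n\ge2$ and all $M$.
\end{prop}

\begin{proof}
Write $H^n(M)=H^n_\V(G,M)$.

\begin{claim}
$H^n(M)=0$ for $n>p$. If $M(H\backslash G)=0$ for all open subgroups $H$ of $U$,
then $H^n(M)=0$ for $n\ge2$.
\end{claim}

Write $\Gamma=\varprojlim\Gamma_i$ with finite $U$-graphs $\Gamma_i$, regarded
as simplicial sets, and apply Construction~\ref{coinduction} in each degree. By
\eqref{fixed coinduced} and the K\"unneth formula,
$\varprojlim\Gamma_i^\sharp$ is a model for $\V$. The cohomology of
$M(\Gamma_i^\sharp)$ is computed by the values of $M$ on the sets of
nondegenerate simplices. As $\Gamma_i^\sharp$ is a product of $p$ graphs, these
sets are empty in degrees greater than $p$.

Let $\varphi$ be an $n$-simplex, $n\ge2$, fixed by an element outside $U$. Then
all values of $\varphi$ lie in one $U$-orbit of $n$-simplices of $\Gamma_i$. So
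they all lie in the image of the same degeneracy operator, and $\varphi$ is
degenerate. Thus the stabilizers of the nondegenerate $n$-simplices lie in $U$.
This proves Claim~1.

\medskip

By descending induction, it remains to prove that if $n\ge2$ and $H^{n+1}$
vanishes on all modules, then so does $H^n$. Under this assumption $H^n$ is
right exact.

Let $N\le U$ be open and normal in $G$, and let $N\le K\le G$. Write $\sim$ for
conjugacy in $G$. Define a Bredon module $S_K$ as follows: $S_K(X)$ is the space
of $G$-invariant functions $X\to\F_p$ supported on
$\{x\in X\mid G_xN\sim K\}$, and a $G$-map $Y\to X$ acts by pulling a function
back and setting it to zero outside $\{y\in Y\mid G_yN\sim K\}$.

\begin{claim}
$H^n(S_K)=0$.
\end{claim}

If $K\not\le U$, this follows from Claim~1. Let $K\le U$. Define a Bredon module
$R$ for $U$ in the same way, using the $U$-invariant functions supported on
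$\{x\mid U_xN\sim K\}$. Evaluating $R$ on $G$-sets gives a Bredon module $R'$
for $G$. If $\Ell(T)=\V$, then $R'(T^{\bullet+1})=R(T^{\bullet+1})$. Hence, by
Corollary~\ref{vanishing},
\[
H^n(R')=H^n_{\Ell(\Gamma)}(U,R)=0 .
\]
For $f\in R'(X)$ put
\[
(\theta f)(x)=\sum_{g\in G/U}f(x^g).
\]
If $G_x\not\le U$, this sum is $pf(x)=0$. If $G_x\le U$ and $G_xN\not\sim K$,
all its terms are zero. So $\theta f\in S_K(X)$. The map $\theta$ is natural in
$X$: it suffices to check this at points $y$ with $G_yN\sim K$, and on the orbit
of such a point both modules act by ordinary pullback. The orbit of such a
point consists of $p$ orbits of $U$, and $\theta$ maps the characteristic
function of one of them to that of the whole orbit. Thus $\theta\colon R'\to S_K$
is an epimorphism, and Claim~2 follows by right exactness.

\medskip

Now let $X$ be a finite $G$-set, and choose $N$ as above acting trivially on
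$X$. Then $P_X$ is the composite of the functor $Y\mapsto Y/N$ with a Bredon
module of finite length for the finite $p$-group $G/N$. A simple Bredon module
for $G/N$ is nonzero on just one isomorphism class of orbits $K\backslash G$.
Its value there is a simple module for the automorphism group of the orbit,
which is a $p$-group, so this value is $\F_p$ with the trivial action. Hence
$P_X$ has a finite filtration with quotients of the form $S_K$, and
$H^n(P_X)=0$ by Claim~2. Since $H^n$ is right exact and commutes with direct
sums, it vanishes on all modules.
\end{proof}

\section{Refinements and proofs of the main results}

\begin{prop}\label{two trees}
Let $\Gamma,\Gamma'$ be $G$-trees with closed edge sets such that
$\Edg(\Gamma)\subseteq\Ell(\Gamma')$. Then there are a $G$-tree $\Lambda$ with
closed edge set and a $G$-morphism $\Lambda\to\Gamma$ such that
\eqref{blow up properties} holds.
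\end{prop}

\begin{proof}
Put $T=V(\Gamma')\sqcup E(\Gamma)$ and $\E=\Edg(\Gamma)\cup\Edg(\Gamma')$.
As the edge sets are closed, $T$ is a $G$-space and $\E$ is a family. The family
$\Ell(T)=\Ell(\Gamma')$ is arboreal by Proposition~\ref{trees are arboreal}.
A subgroup that fixes two distinct points of $T$ lies in $\E$, by
Proposition~\ref{facts}(c). So Theorem~\ref{realization} gives a $G$-tree
$\Gamma''$ with closed edge set such that
\[
E(\Gamma)\subseteq V(\Gamma''),\qquad \Ell(\Gamma'')=\Ell(\Gamma'),\qquad
\Edg(\Gamma'')\subseteq\E .
\]
Apply Lemma~\ref{blow up} to $\Gamma$ and $\Gamma''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refinement}]
By Lemma~\ref{collapse} we may assume that all $\Gamma_i$ have closed edge sets.
Put $\V=\bigcap_i\Ell(\Gamma_i)$ and $\E=\bigcup_i\Edg(\Gamma_i)$.

For any sequence $i_1,i_2,\dots$ in $I$, repeated use of
Proposition~\ref{two trees} gives $G$-trees with closed edge sets and morphisms
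$\Gamma_{i_1}=\Lambda_1\leftarrow\Lambda_2\leftarrow\cdots$ such that
\[
\Ell(\Lambda_n)=\Ell(\Gamma_{i_1})\cap\dots\cap\Ell(\Gamma_{i_n}),\qquad
\Edg(\Lambda_n)\subseteq\E .
\]
In particular, all finite intersections of the families $\Ell(\Gamma_i)$ are
arboreal. By Corollary~\ref{directed}(b), so is $\V$.

The $G$-space $T=\prod_iV(\Gamma_i)$ satisfies $\Ell(T)=\V$. A subgroup that
fixes two distinct points of $T$ fixes two distinct vertices of some
$\Gamma_i$, and hence lies in $\E$. Theorem~\ref{realization}, applied to $T$
and the family $\overline\E$, gives the required tree.

If $G$ is second countable, then so is $\Subgr(G)$, and we can choose the
sequence so that $\V=\bigcap_n\Ell(\Gamma_{i_n})$. Then
$\Gamma=\varprojlim\Lambda_n$ is a $G$-tree, and $\Ell(\Gamma)=\V$ by
compactness. Every edge of $\Gamma$ maps to an edge of some $\Lambda_n$, so
$\Edg(\Gamma)\subseteq\E$.
\end{proof}

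\begin{proof}[Proof of Theorem~\ref{JSJ}]
For each family that is the elliptic family of some universally elliptic
$\A$-tree, choose one such tree $\Gamma_i$. There is at least one, since a
single vertex is universally elliptic. We have
$\Edg(\Gamma_i)\subseteq\Ell(\Gamma_j)$ for all $i,j$, so
Theorem~\ref{refinement} gives a tree $\Gamma$ whose vertex stabilizers are
elliptic in every universally elliptic $\A$-tree.

Let $\A_0$ be the set of members of $\A$ that are elliptic in every $\A$-tree.
It contains every $\Edg(\Gamma_i)$, and it is closed if $\A$ is closed. In both
cases of the theorem we therefore get $\Edg(\Gamma)\subseteq\A_0$. So $\Gamma$
is a JSJ tree.
\end{proof}

The same proof gives JSJ trees relative to any set of subgroups, that is, with
only those $\A$-trees admitted in which these subgroups are elliptic.

\begin{proof}[Proof of Theorem~\ref{main}]
(i) $\Rightarrow$ (ii) and (i) $\Rightarrow$ (iii): Apply
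Theorem~\ref{realization} with $\E=\V$.

(ii) $\Rightarrow$ (i): This is Proposition~\ref{trees are arboreal}. Neither
this implication nor (i) $\Rightarrow$ (ii) requires $G$ to be pro-$\C$.

(iii) $\Rightarrow$ (ii): Take the standard tree of $\Gbar$.

(ii) $\Rightarrow$ (iv): Write $(G,\Gamma)=\varprojlim(G_i,\Gamma_i)$, where
$G_i$ is a finite quotient of $G$ acting on a finite quotient graph $\Gamma_i$
of $\Gamma$. Fix a vertex of $\Gamma$. Let $S_i\to\Gamma_i$ be the universal
Galois $\C$-covering, with a base point above the image of this vertex, and let
$F_i$ be its group. The pointed coverings form an inverse system whose limit is
the universal Galois $\C$-covering of $\Gamma$ (\cite[Chapter 3]{R}). As
$\Gamma$ is a tree, $\varprojlim S_i=\Gamma$ and $\varprojlim F_i=1$.

Let $\Pi_i$ be the group of pairs $(g,\tilde g)$, where $g\in G_i$ and
$\tilde g$ is an automorphism of $S_i$ that lifts $g$. It is an extension of
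$F_i$ by $G_i$. For $j\ge i$ there is a unique homomorphism $\Pi_j\to\Pi_i$
above $G_j\to G_i$ that makes $S_j\to S_i$ equivariant, because two lifts to
$S_i$ of a morphism $S_j\to\Gamma_i$ differ by a unique element of $F_i$. Hence
$\varprojlim\Pi_i=G$.

The group $\Pi_i$ acts on the tree $S_i$ with finite stabilizers and finite
quotient. By Proposition~\ref{facts}(d), it is the fundamental group of a finite
graph of finite groups. A subgroup of $G$ is elliptic in $\Gamma$ if and only
if it is elliptic in every $S_i$. By Proposition~\ref{facts}(c), this means that
its image in every $\Pi_i$ is finite.

(iv) $\Rightarrow$ (i): The group $G$ acts on the standard tree of $\Pi_i$, and
the elliptic family $\V_i$ consists of the subgroups with finite image in
$\Pi_i$. These families are arboreal and downward directed, with intersection
$\V$. Apply Corollary~\ref{directed}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SS}]
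The condition is necessary by Corollary~\ref{vanishing}. For the converse let
$\C$ be the class of finite solvable $\pi$-groups, and apply
Proposition~\ref{obstruction} and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{relative SS}]
Let $\C$ be the class of finite solvable groups, and write $\Delta(T)$ for the
kernel of the augmentation.

Assume that $\Delta(T)$ is projective. Then for every $p$ the kernel $\Delta_p$
of $\F_p[[T]]\to\F_p$ is projective over $\F_p[[G]]$. Suppose that a nontrivial
pro-$p$ subgroup $P$ fixes distinct points $s,t$. Then $s-t$ is a nonzero
invariant element of the projective $\F_p[[P]]$-module $\Delta_p$. So $P$ is
finite and $s-t=\sum_{g\in P}m^g$ for some $m\in\Delta_p$. In a finite quotient
of $T$ that separates $s$ and $t$, the coefficient of the image of $s$ is $1$ on
the left and $0$ on the right. This contradiction shows that $G_s\cap G_t=1$.

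Let $K$ be a finite abelian $G$-system of exponent $p$, and let $z\in K(T^3)$
be a $2$-cocycle. The sequence
\[
\cdots\to\F_p[[T^3]]\to\F_p[[T^2]]\to\Delta_p\to0
\]
is exact, and its last epimorphism splits. Hence $z$ is the coboundary of a
$G$-map $h\colon T^2\to K$. We have $h(t,t)=z(t,t,t)\in K_{G_t}$, and the other
points of $T^2$ have trivial stabilizers. So $h\in K(T^2)$. By
Proposition~\ref{obstruction}, $\Ell(T)$ is arboreal. Apply
Theorem~\ref{realization} with $\E=\{1\}$. The stabilizer of a vertex outside
$T$ also fixes a point of $T$, hence an edge, and so it is trivial.

Conversely, let $\Gamma$ be given and put $V=V(\Gamma)$. Both
$\Delta(V)\cong\Zhat[[\Gamma]]/\Zhat[[V]]$ and
$\Delta(V)/\Delta(T)\cong\Zhat[[V]]/\Zhat[[T]]$ are inverse limits of modules
$\Zhat[[D]]$, where $G$ acts freely on the profinite space $D$. So they are
projective, and $\Delta(T)$ is a direct summand of $\Delta(V)$.
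\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Let $\C$ be the class of finite $p$-groups. The map $H\mapsto H\cap U$ is
continuous, so $\V=\{H\le G\mid H\cap U\in\Ell(\Gamma)\}$ is a family. Choose a
chain $U=U_0<U_1<\dots<U_k=G$ with all indices equal to $p$. By
Proposition~\ref{index p}, Theorem~\ref{SS} and induction on $j$, the group
$U_j$ acts on a pro-$p$ tree with elliptic family $\V\cap\Subgr(U_j)$. This
proves the first assertion and shows that $\V$ is arboreal.

For the second one put $T=V(\Gamma)^\sharp$. By \eqref{fixed coinduced},
$\Ell(T)=\V$. If $H$ fixes two distinct points of $T$, then some $H^x\cap U$
fixes two distinct vertices of $\Gamma$, whence $H\cap U\in\E$. Apply
Theorem~\ref{realization} to $T$ and the family $\{H\le G\mid H\cap U\in\E\}$.
\end{proof}

\begin{rem}
Theorem~\ref{extension} does not extend to all profinite groups. Let
$G=(\Z_3\rtimes\Z/2)\times\Z_5$, where $\Z/2$ acts by inversion. Its open
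subgroup $\Z_3\times\Z_5\le\Zhat$ acts freely on a profinite tree. Suppose that
$G$ acts on a profinite tree with finite stabilizers. Two distinct involutions
generate an infinite group, so their fixed subtrees are disjoint. Both subtrees
are nonempty and $\Z_5$-invariant. This is impossible, because a group without
a fixed vertex has a unique minimal invariant subtree
(\cite[Section 2.4]{R}). So for profinite groups the vanishing condition of
Theorem~\ref{SS} cannot be checked on an open subgroup.
\end{rem}

\begin{thebibliography}{HeZ2}

\bibitem[B]{B} G.~E. Bredon, \emph{Equivariant cohomology theories},
Lecture Notes in Math. 34, Springer, 1967.

\bibitem[CaZ]{CaZ} I. Castellano and P.~A. Zalesskii, \emph{A pro-$p$ version of
Sela's accessibility and Poincar\'e duality pro-$p$ groups},
Groups Geom. Dyn. 18 (2024).

\bibitem[ChZ]{ChZ} Z. Chatzidakis and P.~A. Zalesskii, \emph{Pro-$p$ groups
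acting on trees with finitely many maximal vertex stabilizers up to
conjugation}, Israel J. Math. 247 (2022); arXiv:2007.06867.

\bibitem[DD]{DD} W. Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs},
Cambridge University Press, 1989.

\bibitem[D]{D} M.~J. Dunwoody, \emph{An inaccessible group}, in: Geometric group
theory, Vol.~1, Cambridge University Press, 1993, 75--78.

\bibitem[GL]{GL} V. Guirardel and G. Levitt, \emph{JSJ decompositions of
groups}, Ast\'erisque 395 (2017).

\bibitem[H]{H} D. Haran, \emph{On closed subgroups of free products of profinite
groups}, Proc. London Math. Soc. 55 (1987), 266--298.

\bibitem[HZ]{HZ} D. Haran and P.~A. Zalesskii, \emph{Relatively projective
pro-$p$ groups}, arXiv:2208.12982.

\bibitem[HeZ1]{HeZ1} W. Herfort and P.~A. Zalesskii, \emph{A virtually free
pro-$p$ need not be the fundamental group of a profinite graph of finite
groups}, Arch. Math. 94 (2010), 35--41.

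\bibitem[HeZ2]{HeZ2} W. Herfort and P.~A. Zalesskii, \emph{Virtually free
pro-$p$ groups}, Publ. Math. IH\'ES 118 (2013), 193--211.

\bibitem[R]{R} L. Ribes, \emph{Profinite graphs and groups}, Springer, 2017.

\bibitem[S1]{S1} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[S2]{S2} J.-P. Serre, \emph{Cohomologie des groupes discrets}, in:
Prospects in mathematics, Ann. of Math. Studies 70, 1971, 77--169.

\bibitem[Sy]{Sy} P. Symonds, \emph{Permutation complexes for profinite groups},
Comment. Math. Helv. 82 (2007), 1--37.

\bibitem[WZ]{WZ} Th. Weigel and P.~A. Zalesskii, \emph{Virtually free pro-$p$
products}, Israel J. Math. 221 (2017); arXiv:1305.4887.

\bibitem[W1]{W1} G. Wilkes, \emph{On accessibility for pro-$p$ groups},
J. Algebra 525 (2019), 1--18.

\bibitem[W2]{W2} G. Wilkes, \emph{Relative extensions and cohomology of
profinite groups}, arXiv:2209.06492.

\bibitem[Z1]{Z1} P.~A. Zalesskii, \emph{Infinitely generated virtually free
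pro-$p$ groups and $p$-adic representations}, J. Topol. 12 (2019);
arXiv:1810.00638.

\bibitem[Z2]{Z2} P.~A. Zalesskii, \emph{Relatively projective profinite groups},
arXiv:2209.14648.

\end{thebibliography}

\end{document}
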